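\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bone}{\boldsymbol{1}}

\title{A short proof of well-posedness for the Cahn--Hilliard equation with
dynamic boundary conditions and a boundary mass constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

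\begin{document}
\maketitle

\begin{abstract}
Colli and Fukao proved that the Cahn--Hilliard equation, with or without
viscosity, is well posed under a dynamic boundary condition and a mass
constraint on the boundary. Their solution is strong and carries two Lagrange
multipliers. We give a shorter and more elementary proof. The problem is
approximated by an ordinary differential equation with Lipschitz right-hand side
in the energy space. Three test functions and one passage to the limit then
settle the viscous and the nonviscous case together. The boundary nonlinearities
turn out to be controlled by the energy alone, so the hypothesis that the
boundary graph dominates the bulk graph can be dropped.

\vspace{2mm}
\noindent\textbf{AMS (MOS) subject classification:} 35K86, 49J40, 80A22.
\end{abstract}

%%%%% Section 1. %%%%%
\section{Introduction}

Phase separation in a binary alloy is commonly modelled by the Cahn--Hilliard
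equation \cite{CH58}, and the influence of the walls by a dynamic boundary
condition. Colli and Fukao \cite{CF} showed that this system remains well posed
when a weighted mass on the boundary is forced to stay between two barriers. The
purpose of this note is to simplify the proof of their theorem.

Fix $T\in(0,+\infty)$ and a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$,
with smooth boundary $\Gamma$. Put $Q:=\Omega\times(0,T)$ and
$\Sigma:=\Gamma\times(0,T)$. The order parameter $u$, its trace $u_\Gamma$ and
the chemical potential $\mu$ obey
\begin{gather*}
 \partial_tu-\Delta\mu=0,\qquad
 \mu\in\tau\partial_tu-\Delta u+\beta(u)+\pi(u)-f\qquad\text{in }Q,\\
 \partial_\nu\mu=0,\qquad
 \partial_\nu u+\partial_tu_\Gamma-\Delta_\Gamma u_\Gamma
 +\beta_\Gamma(u_\Gamma)+\pi_\Gamma(u_\Gamma)+\lambda w_\Gamma\ni f_\Gamma
 \qquad\text{on }\Sigma .
\end{gather*}
Here $\tau\ge0$ is the viscosity, $\partial_\nu$ is the outward normal derivative
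and $\Delta_\Gamma$ is the Laplace--Beltrami operator. The graphs
$\beta,\beta_\Gamma$ are maximal monotone and the functions $\pi,\pi_\Gamma$ are
Lipschitz. The unknown $\lambda=\lambda(t)$ is the Lagrange multiplier of the
constraint
\[
 k_*\le\int_\Gamma w_\Gamma u_\Gamma(t)\,d\Gamma\le k^*,\qquad t\in[0,T].
\]

For the unconstrained system we refer to \cite{RZ03,GMS09,CGS14} and to the
recent paper \cite{CFL26}. The analogous constraint for the Allen--Cahn equation
was studied in \cite{CFAC}. For the present problem, the only proof known to us
is the one in \cite{CF}. There, approximate solutions are built from the theory
of doubly nonlinear inclusions \cite{CV90}, a fixed point argument, the abstract
multiplier theory of \cite{FK13} and a regularity result of \cite{CFAC}. Five
lemmas lead to uniform $H^2$ bounds, by way of an $H^{3/2}(\Omega)$ estimate and
an estimate of the normal derivative. A first limit yields the case $\tau>0$, and
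a second one the case $\tau=0$. The estimates rely, through a lemma of
\cite{CC13}, on the condition
\begin{equation}\label{dom}
 |\beta^\circ(r)|\le\varrho\,|\beta_\Gamma^\circ(r)|+c_0
 \qquad\text{for all }r\in\R
\end{equation}
on the minimal sections of the two graphs.

Two observations allow us to do without these tools. First, the growth conditions
assumed in \cite{CF} force $\beta$ and $\beta_\Gamma$ to grow at most
exponentially. Since $\dim\Gamma\le2$, a bound for $u_\Gamma$ in $H^1(\Gamma)$
therefore bounds both $\beta(u_\Gamma)$ and $\beta_\Gamma(u_\Gamma)$ in
$L^2(\Gamma)$. Hence we need neither \eqref{dom} nor any spatial regularity of
the approximate solutions beyond $H^1$. Second, we are then free to use an
approximation with no smoothing effect. We replace the two graphs and the
constraint by Yosida approximations of parameter $\eps$, and let the diffusion
operators act on $u+\eps^2\partial_tu$ instead of $u$. The result is an ordinary
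differential equation in the energy space, for every $\tau\ge0$. The factor
$\eps^2$ is just small enough to preserve the usual $L^2(Q)$ estimate of
$\beta(u)$. Elliptic regularity is used only once, for a linear problem
satisfied by the limit.

The individual ingredients are not new. Pseudo-parabolic approximation goes back
to \cite{Tin69,ST70}, and penalization is classical \cite{Lio69}. Our three test
functions, the $L^1$ bound for $\beta(u)$ and the treatment of $f$ are taken from
\cite{CF} (see also \cite{FK13,CC13}), as is the uniqueness argument in essence.
The exponential integrability is Trudinger's \cite{Tru67}; inequalities of this
kind have served to prove separation properties under dynamic boundary
conditions \cite{FW21}. Polynomial growth conditions suited to Sobolev embeddings
are a familiar alternative to \eqref{dom}, see \cite{OS19,KLLM21}. The linear
regularity result can be found in \cite[Thm.~3.3]{KL21}. We include short proofs
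of that result and of the exponential integrability, so that only textbook facts
are quoted.

The note is organized as follows. Section~2 states the theorems and reduces the
problem to a variational equation. Section~3 treats continuous dependence.
Section~4 contains the existence proof, and Section~5 proves the exponential
integrability.

\begin{itemize}\itemsep0pt
 \item[1.] Introduction
 \item[2.] Main results
 \begin{itemize}\itemsep0pt
  \item[2.1.] Definition of the solution
  \item[2.2.] Remarks on the Lagrange multipliers
  \item[2.3.] Well-posedness
  \item[2.4.] Variational formulation
 \end{itemize}
 \item[3.] Continuous dependence
 \item[4.] Existence
 \begin{itemize}\itemsep0pt
  \item[4.1.] Approximation of the problem
  \item[4.2.] A priori estimates
  \item[4.3.] Passage to the limit as $\eps\to0$
 \end{itemize}
 \item[5.] Appendix
\end{itemize}

%%%%% Section 2. %%%%%
\section{Main results}

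We first fix the setting, staying close to the notation of \cite{CF}.

\subsection{Definition of the solution}

Let $H:=L^2(\Omega)$, $H_\Gamma:=L^2(\Gamma)$ and $V_\Gamma:=H^1(\Gamma)$. Let
$H_0$ and $V_0$ consist of the functions with zero mean in $H$ and in
$H^1(\Omega)$, with $|z|_{V_0}:=|\nabla z|_{H^d}$. We denote by $F:V_0\to V_0^*$
the Riesz isomorphism, and embed $H_0$ in $V_0^*$ through the inner product of
$H$. Subtracting from $g$ its mean, we see that
\begin{equation}\label{dual}
 |(g,z)_H|\le|\nabla g|_{H^d}\,|z|_{V_0^*}
 \qquad\text{for all }g\in H^1(\Omega),\ z\in H_0 .
\end{equation}

Bold letters denote pairs, such as $\bz=(z,z_\Gamma)$ and $\bone=(1,1)$. The
inner product and the norm of $\bH:=H\times H_\Gamma$ are written $(\cdot,\cdot)$
and $|\cdot|$. We set
\begin{gather*}
 \bV:=\{\bz\in H^1(\Omega)\times V_\Gamma:\ z_{|_\Gamma}=z_\Gamma\},\qquad
 \bV_0:=\{\bz\in\bV:\ z\in V_0\},\\
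 a(\by,\bz):=\int_\Omega\nabla y\cdot\nabla z\,dx
 +\int_\Gamma\nabla_\Gamma y_\Gamma\cdot\nabla_\Gamma z_\Gamma\,d\Gamma,\qquad
 \|\bz\|:=a(\bz,\bz)^{1/2}.
\end{gather*}
By the Poincar\'e--Wirtinger and trace inequalities, $\|\cdot\|$ is equivalent on
$\bV_0$ to the norm of $H^1(\Omega)\times V_\Gamma$. The embedding
$\bV_0\subset\bH$ is compact.

To handle all values of $\tau$ at once, let $\bX:=H_0\times H_\Gamma$ if $\tau>0$
and $\bX:=V_0^*\times H_\Gamma$ if $\tau=0$. Define a Hilbert norm on $\bX$ and a
bounded operator $\bA:\bX\to\bH$ by
\[
 |\bz|_{\bX}^2:=|z|_{V_0^*}^2+\tau|z|_H^2+|z_\Gamma|_{H_\Gamma}^2,\qquad
 \bA\bz:=(F^{-1}z+\tau z,\,z_\Gamma),
\]
the terms with $\tau$ being absent if $\tau=0$. Then
$(\bA\by,\bz)=(\by,\bz)_{\bX}$ for $\by\in\bX$ and $\bz\in\bV_0$.

The basic assumptions are the following.
\begin{itemize}
 \item[(A1)] $\beta=\partial\widehat\beta$ and
 $\beta_\Gamma=\partial\widehat\beta_\Gamma$, where
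 $\widehat\beta,\widehat\beta_\Gamma:\R\to[0,+\infty)$ are convex, continuous and
 vanish at $0$.
 \item[(A2)] $\pi,\pi_\Gamma:\R\to\R$ have Lipschitz constants $L,L_\Gamma$.
 \item[(A3)] $\bff=(f,f_\Gamma)\in L^2(0,T;\bH)$ and
 $\bu_0=(u_0,u_{0\Gamma})\in\bV$.
 \item[(A4)] $w_\Gamma\in H_\Gamma$ is nonnegative and
 $\sigma_0:=\int_\Gamma w_\Gamma\,d\Gamma>0$.
\end{itemize}
Let $m_0$ be the mean of $u_0$ over $\Omega$, and let $k_*\le k^*$ be real
numbers. We put
\begin{gather*}
 \bv_0:=\bu_0-m_0\bone,\qquad h_*:=k_*-m_0\sigma_0,\qquad h^*:=k^*-m_0\sigma_0,\\
 \bw:=(0,w_\Gamma),\qquad \bK:=\{\bz\in\bV_0:\ h_*\le(\bw,\bz)\le h^*\}.
\end{gather*}
The unknown is $\bv$, and $\bu$ always stands for $\bv+m_0\bone$. We write
$\bpi(\bu):=(\pi(u),\pi_\Gamma(u_\Gamma))$ and use a prime for time derivatives.

\paragraph{Definition 2.1.}
{\it A solution of problem {\rm(P)} is a quadruplet $(\bv,\bxi,\omega,\lambda)$
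with
\begin{gather*}
 \bv\in H^1(0,T;\bX)\cap L^\infty(0,T;\bV_0)
 \cap L^2\bigl(0,T;H^2(\Omega)\times H^2(\Gamma)\bigr),\\
 v_\Gamma\in C([0,T];V_\Gamma),\qquad v\in C([0,T];V_0)\ \text{ if }\tau>0,\\
 \bxi\in L^2(0,T;\bH),\qquad\omega,\lambda\in L^2(0,T),
\end{gather*}
such that $\bv(0)=\bv_0$ and}
\begin{gather}
 F^{-1}v'+\tau v'-\Delta v+\xi+\pi(u)=f+\omega\quad\text{a.e.\ in }Q,
 \label{bulk}\\
 \partial_\nu v+v_\Gamma'-\Delta_\Gamma v_\Gamma+\xi_\Gamma+\pi_\Gamma(u_\Gamma)
 +\lambda w_\Gamma=f_\Gamma\quad\text{a.e.\ on }\Sigma,\label{bdry}\\
 \xi\in\beta(u)\quad\text{a.e.\ in }Q,\qquad
 \xi_\Gamma\in\beta_\Gamma(u_\Gamma)\quad\text{a.e.\ on }\Sigma,\label{incl}\\
 \bv\in\bK\quad\text{and}\quad\lambda\,(\bw,\bv-\bz)\ge0\ \text{ for all }
 \bz\in\bK,\quad\text{a.e.\ in }(0,T).\label{constr}
\end{gather}

This is \cite[Def.~2.1]{CF} with one misprint corrected. There $\xi$ is placed in
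$L^2(0,T;H_0)$, which is impossible if, say, $\beta(r)=r$ and $m_0\ne0$. The
proof in \cite{CF} yields $\xi\in L^2(0,T;H)$, as above.

\subsection{Remarks on the Lagrange multipliers}

The chemical potential is $\mu=\omega-F^{-1}v'$, so the multiplier $\omega$ is
its mean. To describe $\lambda$, choose $\phi\in C_c^\infty(\Omega)$ with mean
$1$ and set $\bz_c:=\sigma_0^{-1}(1-\phi,1)$. Then
\begin{equation}\label{zc}
 \bz_c\in\bV_0,\qquad z_c\in L^\infty(\Omega),\qquad(\bw,\bz_c)=1 .
\end{equation}
In particular $(\bw,\bz)$ takes every value in $[h_*,h^*]$ as $\bz$ ranges over
$\bK$. Let $\widehat\gamma$ be the indicator function of $[h_*,h^*]$, equal to
$0$ there and to $+\infty$ elsewhere, and let $\gamma:=\partial\widehat\gamma$.
Then \eqref{constr} is equivalent to
\begin{equation}\label{gamma}
 \lambda\in\gamma\bigl((\bw,\bv)\bigr)\quad\text{a.e.\ in }(0,T).
\end{equation}
The constraint is thus a third maximal monotone graph, which we shall treat like
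the other two.

As in \cite[Thm.~2.1 and Rem.~4.2]{CF}, uniqueness refers to $\bv$. More cannot
be expected. For instance, let $\widehat\beta(r)=\widehat\beta_\Gamma(r)=|r|$ and
let $\pi,\pi_\Gamma,\bff,\bu_0,k_*,k^*$ vanish. Then $\bv=\boldsymbol0$,
$\xi_\Gamma=0$, $\lambda=0$, $\xi=\omega=c$ is a solution for every $c\in[-1,1]$.

\subsection{Well-posedness}

We begin with continuous dependence on $\bff$ and $\bv_0$. The numbers
$m_0,h_*,h^*$ are kept fixed.

\paragraph{Theorem 2.1.}
{\it Assume {\rm(A1)--(A4)} and $\tau\ge0$. Let $\by:=\bv^{(1)}-\bv^{(2)}$, where
$\bv^{(i)}$ is the first component of a solution of {\rm(P)} with data
$\bff^{(i)},\bv_0^{(i)}$. Then, for all $t\in[0,T]$,
\begin{multline}\label{cd}
 |\by(t)|_{\bX}^2
 +\int_0^t\Bigl(|y|_{V_0}^2+2|\nabla_\Gamma y_\Gamma|_{H_\Gamma^d}^2\Bigr)ds\\
 \le e^{\Lambda T}\Bigl(\bigl|\bv_0^{(1)}-\bv_0^{(2)}\bigr|_{\bX}^2
 +\int_0^T\bigl|\bff^{(1)}-\bff^{(2)}\bigr|^2ds\Bigr),
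\end{multline}
where $\Lambda:=\max\{(L+1/2)^2,\,1+2L_\Gamma\}$.}

\medskip
Existence requires three more assumptions, the last one only when $\tau=0$.
\begin{itemize}
 \item[(A5)] There is $c_0>0$ such that, for all $r\in\R$,
 \[
  |s|\le c_0\bigl(1+\widehat\beta(r)\bigr)\ \text{ if }s\in\beta(r),\qquad
  |s|\le c_0\bigl(1+\widehat\beta_\Gamma(r)\bigr)\ \text{ if }s\in\beta_\Gamma(r).
 \]
 \item[(A6)] $\bv_0\in\bK$, $\widehat\beta(u_0)\in L^1(\Omega)$ and
 $\widehat\beta_\Gamma(u_{0\Gamma})\in L^1(\Gamma)$.
 \item[(A7)] $f\in H^1(0,T;H)$ or $f\in L^2(0,T;H^1(\Omega))$.
\end{itemize}

\paragraph{Theorem 2.2.}
{\it Assume {\rm(A1)--(A6)} and $\tau\ge0$. If $\tau=0$, assume also {\rm(A7)}.
Then {\rm(P)} has a solution, and its component $\bv$ is unique.}

\medskip
These are Theorems~2.1 and~2.2 of \cite{CF}, except that (A5) there also contains
\eqref{dom}. Thus $\beta(r)=r^3$ or $\beta(r)=\sinh r$, together with
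$\beta_\Gamma=0$, is now admissible.

\subsection{Variational formulation}

Let $\bz\in\bV_0$. If we multiply \eqref{bulk} by $z$, integrate by parts and use
\eqref{bdry}, then $\omega$ drops out and we obtain, a.e.\ in $(0,T)$,
\begin{equation}\label{var}
 (\bv',\bz)_{\bX}+a(\bv,\bz)+\bigl(\bxi+\bpi(\bu)+\lambda\bw,\bz\bigr)=(\bff,\bz)
 \qquad\text{for all }\bz\in\bV_0 .
\end{equation}
The converse uses four standard linear facts, each of which comes with the
corresponding norm estimate (see, e.g., \cite[Chs.~1 and~2]{LM}). In the first
three, $\by\in\bV$ and $\Delta y\in H$.
\begin{itemize}\itemsep0pt
 \item[(L1)] Green's formula defines $\partial_\nu y\in H^{-1/2}(\Gamma)$. If
 $y\in H^2(\Omega)$, this is the usual normal derivative and lies in $H_\Gamma$.
 \item[(L2)] If $\Delta_\Gamma y_\Gamma\in H^s(\Gamma)$ with $s\in\{-1/2,0\}$,
 then $y_\Gamma\in H^{s+2}(\Gamma)$.
 \item[(L3)] If $y_\Gamma\in H^{3/2}(\Gamma)$, then $y\in H^2(\Omega)$.
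 \item[(L4)] $H^1(0,T;L^2(D))\cap L^2(0,T;H^2(D))\subset C([0,T];H^1(D))$ for
 $D=\Omega,\Gamma$.
\end{itemize}

\paragraph{Lemma 2.1.}
{\it Let $\bv\in H^1(0,T;\bX)\cap L^\infty(0,T;\bV_0)$, $\bxi\in L^2(0,T;\bH)$ and
$\lambda\in L^2(0,T)$ satisfy \eqref{var}. Then $\bv$ has the regularity required
in Definition~2.1, and \eqref{bulk}--\eqref{bdry} hold for some
$\omega\in L^2(0,T)$.}

\paragraph{Proof.}
Put
\[
 \bG:=\bff-\bA\bv'-\bxi-\bpi(\bu)-\lambda\bw\in L^2(0,T;\bH),\qquad
 \omega:=-\frac{(\bG,\bone)}{|\Omega|}\in L^2(0,T).
\]
Fix a time at which \eqref{var} holds. It reads $a(\bv,\bz)=(\bG,\bz)$ for
$\bz\in\bV_0$, so $\bv$ depends linearly on $\bG$ and $\|\bv\|\le C|\bG|$. The
identity
\[
 a(\bv,\bz)=\int_\Omega(G+\omega)z\,dx+\int_\Gamma G_\Gamma z_\Gamma\,d\Gamma
\]
holds for $\bz\in\bV_0$ and for $\bz=\bone$, hence for all $\bz\in\bV$. Taking
$z\in C_c^\infty(\Omega)$ gives $-\Delta v=G+\omega$, which is \eqref{bulk}.
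Taking $z\in C^\infty(\overline\Omega)$ and using (L1) then gives
\begin{equation}\label{LB}
 -\Delta_\Gamma v_\Gamma=G_\Gamma-\partial_\nu v\in H^{-1/2}(\Gamma).
\end{equation}
Hence $v_\Gamma\in H^{3/2}(\Gamma)$ by (L2), and $v\in H^2(\Omega)$ by (L3). Now
the right-hand side of \eqref{LB} lies in $H_\Gamma$. So \eqref{bdry} holds, and
$v_\Gamma\in H^2(\Gamma)$ by (L2). The accompanying estimates show that the
linear map $\bG\mapsto\bv$ is bounded from $\bH$ to
$H^2(\Omega)\times H^2(\Gamma)$. Therefore
$\bv\in L^2(0,T;H^2(\Omega)\times H^2(\Gamma))$, and (L4) gives the continuity in
time. \hfill$\Box$

%%%%% Section 3. %%%%%
\section{Continuous dependence}

\paragraph{Proof of Theorem 2.1.}
Subtract the two equations \eqref{var} and take $\bz=\by$. The terms containing
$\bxi^{(i)}$ and $\lambda^{(i)}$ are nonnegative, by \eqref{incl}, \eqref{gamma}
and monotonicity. Thus (A2) and Young's inequality give
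\[
 \frac{d}{dt}|\by|_{\bX}^2+2\|\by\|^2
 \le(1+2L)|y|_H^2+(1+2L_\Gamma)|y_\Gamma|_{H_\Gamma}^2
 +\bigl|\bff^{(1)}-\bff^{(2)}\bigr|^2 .
\]
By \eqref{dual},
\[
 (1+2L)|y|_H^2\le(1+2L)|y|_{V_0}|y|_{V_0^*}
 \le|y|_{V_0}^2+(L+1/2)^2|y|_{V_0^*}^2 .
\]
We move $|y|_{V_0}^2$ to the left-hand side, and \eqref{cd} follows from
Gronwall's lemma. \hfill$\Box$

%%%%% Section 4. %%%%%
\section{Existence}

We now prove Theorem~2.2. Let $\eps\in(0,1]$ and let $b=\partial\widehat b$ be any
of the graphs $\beta,\beta_\Gamma,\gamma$. We recall from \cite[Ch.~II]{Bre73}
that the Moreau--Yosida regularization
\[
 \widehat b_\eps(r):=\min_{s\in\R}\Bigl\{\frac{|r-s|^2}{2\eps}+\widehat b(s)\Bigr\}
\]
has a nondecreasing derivative $b_\eps$ with Lipschitz constant $1/\eps$, and that
\begin{equation}\label{yos}
 b_\eps(r)\in b\bigl(r-\eps b_\eps(r)\bigr),\qquad
 0\le\widehat b\bigl(r-\eps b_\eps(r)\bigr)\le\widehat b_\eps(r)\le\widehat b(r).
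\end{equation}
For $b=\beta$ or $b=\beta_\Gamma$, the locally Lipschitz function
$\log(1+\widehat b\,)$ vanishes at $0$, and (A5) says that its derivative is
bounded by $c_0$. Hence $1+\widehat b(r)\le e^{c_0|r|}$. Together with (A5) and
\eqref{yos}, this yields
\begin{equation}\label{growth}
 |b_\eps(r)|\le c_0\bigl(1+\widehat b_\eps(r)\bigr)\le c_0e^{c_0|r|}
 \qquad\text{for }r\in\R,\ b\in\{\beta,\beta_\Gamma\}.
\end{equation}
We shall combine \eqref{growth} with the following weak form of Trudinger's
inequality, which is proved in the Appendix:
\begin{equation}\label{tru}
 \sup\Bigl\{\int_\Gamma e^{c|z_\Gamma|}\,d\Gamma:\ |z_\Gamma|_{V_\Gamma}\le R\Bigr\}
 <+\infty\qquad\text{for all }c,R>0 .
\end{equation}

\subsection{Approximation of the problem}

We look for $\bv_\eps$ such that $\bv_\eps(0)=\bv_0$ and, a.e.\ in $(0,T)$,
\begin{multline}\label{app}
 \eps^2a(\bv_\eps',\bz)+(\bv_\eps',\bz)_{\bX}+a(\bv_\eps,\bz)
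 +\bigl(\bxi_\eps+\bpi(\bu_\eps)+\lambda_\eps\bw,\bz\bigr)=(\bff,\bz)\\
 \text{for all }\bz\in\bV_0,
\end{multline}
where
\[
 \bu_\eps:=\bv_\eps+m_0\bone,\qquad
 \bxi_\eps:=\bigl(\beta_\eps(u_\eps),\beta_{\Gamma,\eps}(u_{\Gamma,\eps})\bigr),
 \qquad\lambda_\eps:=\gamma_\eps\bigl((\bw,\bv_\eps)\bigr).
\]

\paragraph{Proposition 4.1.}
{\it This problem has a unique solution $\bv_\eps\in H^1(0,T;\bV_0)$.}

\paragraph{Proof.}
The form $\eps^2a(\cdot,\cdot)+(\cdot,\cdot)_{\bX}$ is an inner product on $\bV_0$
equivalent to $a$. The other terms on the left of \eqref{app} define a globally
Lipschitz map of $\bv_\eps\in\bV_0$ into $\bV_0^*$. By the Riesz theorem,
\eqref{app} takes the form $\bv_\eps'=N_\eps(\bv_\eps)+\ell_\eps$, where
$N_\eps:\bV_0\to\bV_0$ is globally Lipschitz and $\ell_\eps\in L^2(0,T;\bV_0)$.
Picard iteration in $C([0,T];\bV_0)$ gives a unique solution, and the equation
shows that $\bv_\eps'\in L^2(0,T;\bV_0)$. \hfill$\Box$

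\subsection{A priori estimates}

From now on, $C$ denotes constants independent of $\eps$ and $t$. The energy
\[
 E_\eps:=\frac12\|\bv_\eps\|^2+\int_\Omega\widehat\beta_\eps(u_\eps)\,dx
 +\int_\Gamma\widehat\beta_{\Gamma,\eps}(u_{\Gamma,\eps})\,d\Gamma
 +\widehat\gamma_\eps\bigl((\bw,\bv_\eps)\bigr)
\]
is a sum of nonnegative terms. It is a $C^1$ functional on $\bV_0$ evaluated
along $\bv_\eps\in H^1(0,T;\bV_0)$, so it can be differentiated by the ordinary
chain rule. Moreover, $E_\eps(0)\le C$ by \eqref{yos} and (A6).

\paragraph{Lemma 4.1.}
{\it We have}
\[
 \max_{[0,T]}E_\eps
 +\int_0^T\bigl(|\bv_\eps'|_{\bX}^2+\eps^2\|\bv_\eps'\|^2\bigr)dt\le C .
\]

\paragraph{Proof.}
Write $\bff=\bff_1+\bff_2$, where $\bff_2:=(f,0)$ if $f\in H^1(0,T;H)$ and
$\bff_2:=\boldsymbol0$ otherwise. Then $\bff_2\in H^1(0,T;\bH)$ and
$\bff_1=(f_1,f_\Gamma)$. If (A7) holds, put
$\kappa:=|\nabla f_1|_{H^d}+|f_\Gamma|_{H_\Gamma}$. If not, then $\tau>0$ and we
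put $\kappa:=\tau^{-1/2}|f_1|_H+|f_\Gamma|_{H_\Gamma}$. In both cases
$\kappa\in L^2(0,T)$. By \eqref{dual}, (A2) and the pointwise bound
$|\nabla\pi(u_\eps)|\le L|\nabla v_\eps|$,
\[
 \bigl|\bigl(\bff_1-\bpi(\bu_\eps),\bz\bigr)\bigr|
 \le\bigl(\kappa+C+C\|\bv_\eps\|\bigr)|\bz|_{\bX}
 \qquad\text{for all }\bz\in\bV_0 .
\]
Hence the choice $\bz=\bv_\eps'$ in \eqref{app} gives
\begin{align*}
 \eps^2\|\bv_\eps'\|^2+|\bv_\eps'|_{\bX}^2
 +\frac{d}{dt}\bigl\{E_\eps-(\bff_2,\bv_\eps)\bigr\}
 &=\bigl(\bff_1-\bpi(\bu_\eps),\bv_\eps'\bigr)-(\bff_2',\bv_\eps)\\
 &\le\frac12|\bv_\eps'|_{\bX}^2+C\bigl(1+\kappa^2+|\bff_2'|^2+E_\eps\bigr).
\end{align*}
Since $\bff_2\in C([0,T];\bH)$, we have $|(\bff_2,\bv_\eps)|\le E_\eps/2+C$ on
$[0,T]$. It remains to integrate in time and apply Gronwall's lemma.
\hfill$\Box$

\paragraph{Lemma 4.2.}
{\it For all $t\in[0,T]$,}
\[
 |\xi_\eps(t)|_{L^1(\Omega)}+|\xi_{\Gamma,\eps}(t)|_{H_\Gamma}
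 +\bigl|\beta_\eps(u_{\Gamma,\eps}(t))\bigr|_{H_\Gamma}\le C .
\]

\paragraph{Proof.}
By the first inequality in \eqref{growth}, the first term is at most
$c_0(|\Omega|+E_\eps(t))$. By \eqref{growth} again, the square of each of the
other two is at most $c_0^2\int_\Gamma e^{2c_0|u_{\Gamma,\eps}(t)|}\,d\Gamma$.
Lemma~4.1 bounds $E_\eps(t)$ and hence $|u_{\Gamma,\eps}(t)|_{V_\Gamma}$, so
\eqref{tru} applies. \hfill$\Box$

\paragraph{Lemma 4.3.}
{\it We have $|\lambda_\eps|_{L^2(0,T)}+|\xi_\eps|_{L^2(Q)}\le C$.}

\paragraph{Proof.}
By Lemmas~4.1 and~4.2, the function
\[
 \bg_\eps:=\bff-\bA\bv_\eps'-\bpi(\bu_\eps)-(0,\xi_{\Gamma,\eps})
\]
is bounded in $L^2(0,T;\bH)$, and $\eps\|\bv_\eps'\|$ is bounded in $L^2(0,T)$.
Fix a time at which \eqref{app} holds, and write that equation as
\begin{equation}\label{app2}
 \int_\Omega\xi_\eps z\,dx+\lambda_\eps(\bw,\bz)
 =(\bg_\eps,\bz)-a(\bv_\eps,\bz)-\eps^2a(\bv_\eps',\bz).
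\end{equation}
First take $\bz=\bz_c$. By \eqref{zc} and the bounds for
$|\xi_\eps|_{L^1(\Omega)}$ and $\|\bv_\eps\|$,
\[
 |\lambda_\eps|\le C\bigl(1+|\bg_\eps|+\eps\|\bv_\eps'\|\bigr).
\]
This proves the estimate for $\lambda_\eps$.

Next let $m$ be the mean of $\xi_\eps$ over $\Omega$, and take
\[
 \bz:=\bigl(\beta_\eps(u_\eps)-m,\ \beta_\eps(u_{\Gamma,\eps})-m\bigr).
\]
Lemma~4.2 gives $|m|\le C$ and $|\bz|\le|\xi_\eps|_H+C$. Since $\beta_\eps$ is
nondecreasing with Lipschitz constant $1/\eps$, the chain rule in $H^1$ shows that
\[
 \bz\in\bV_0,\qquad a(\bv_\eps,\bz)\ge0,\qquad
 \|\bz\|\le\frac1\eps\|\bv_\eps\|\le\frac C\eps .
\]
Therefore \eqref{app2} yields
\[
 |\xi_\eps|_H^2-|\Omega|m^2
 \le|\bg_\eps-\lambda_\eps\bw|\,\bigl(|\xi_\eps|_H+C\bigr)+C\eps\|\bv_\eps'\| .
\]
By Young's inequality,
$|\xi_\eps|_H^2\le C(1+|\bg_\eps|^2+\lambda_\eps^2+\eps\|\bv_\eps'\|)$, and the
right-hand side is bounded in $L^1(0,T)$. \hfill$\Box$

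\subsection{Passage to the limit as $\eps\to0$}

By Lemma~4.1, the values of all the $\bv_\eps$ lie in one ball of $\bV_0$, which
is relatively compact in $\bH$. By \eqref{dual} we have
$|\bz|^2\le C\|\bz\|\,|\bz|_{\bX}$ on $\bV_0$, so the same lemma gives
$|\bv_\eps(t)-\bv_\eps(s)|^2\le C|t-s|^{1/2}$. The Arzel\`a--Ascoli theorem and
Lemmas~4.1--4.3 now provide a sequence $\eps\to0$ along which
\begin{align*}
 \bv_\eps&\to\bv&&\text{strongly in }C([0,T];\bH),\\
 \bv_\eps&\to\bv&&\text{weakly star in }H^1(0,T;\bX)\cap L^\infty(0,T;\bV_0),\\
 \bxi_\eps&\to\bxi&&\text{weakly in }L^2(0,T;\bH),\\
 \lambda_\eps&\to\lambda&&\text{weakly in }L^2(0,T).
\end{align*}
In particular $\bv(0)=\bv_0$ and $\bpi(\bu_\eps)\to\bpi(\bu)$ in $C([0,T];\bH)$.
Also, $\eps^2\bv_\eps'\to\boldsymbol0$ in $L^2(0,T;\bV_0)$ by Lemma~4.1. Thus
every term of \eqref{app} converges weakly in $L^2(0,T;\bV_0^*)$, and we obtain
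\eqref{var}.

The three inclusions in \eqref{incl} and \eqref{gamma} follow from the usual
monotonicity argument. Let $(b,r_\eps,D)$ be one of
\[
 (\beta,u_\eps,Q),\qquad(\beta_\Gamma,u_{\Gamma,\eps},\Sigma),\qquad
 \bigl(\gamma,(\bw,\bv_\eps),(0,T)\bigr).
\]
In $L^2(D)$, the functions $r_\eps$ have a strong limit $r$, and
$s_\eps:=b_\eps(r_\eps)$ have a weak limit $s$. If $q\in b(p)$, then
$(s_\eps-q)(r_\eps-\eps s_\eps-p)\ge0$ by \eqref{yos}. Integrating over an
arbitrary measurable subset of $D$ and passing to the limit, we find
$(s-q)(r-p)\ge0$ a.e.\ in $D$. Let $(p,q)$ run through a countable dense subset
of the graph of $b$. By maximality, $s\in b(r)$ a.e.\ in $D$.

Hence \eqref{incl} and \eqref{constr} hold. Lemma~2.1 supplies $\omega$, the
equations \eqref{bulk}--\eqref{bdry} and the remaining regularity, so
$(\bv,\bxi,\omega,\lambda)$ solves (P). The component $\bv$ is unique by
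Theorem~2.1. This proves Theorem~2.2. \hfill$\Box$

\paragraph{Remark 4.1.}
The limit $\tau\to0$, which is a step of the proof in \cite{CF}, is now a
consequence. Assume (A7) and let $\bv^\tau$ be the solution with viscosity $\tau$.
The constant in Lemma~4.1 is then independent of $\tau$, so
$|\tau\partial_tv^\tau|_{L^2(Q)}^2\le C\tau$ for $\tau>0$. But $\bv^\tau$ solves
the nonviscous problem with source $(f-\tau\partial_tv^\tau,f_\Gamma)$. By
Theorem~2.1, the norm of $\bv^\tau-\bv^0$ in
$C([0,T];V_0^*\times H_\Gamma)\cap L^2(0,T;\bV_0)$ is at most $C\tau^{1/2}$.

%%%%% Section 5. %%%%%
\section{Appendix}

We prove \eqref{tru} by the classical argument (cf.\ \cite{Tru67} and
\cite[Sect.~7.8]{GT}). If $d=2$, it follows from the embedding
$V_\Gamma\subset L^\infty(\Gamma)$. So let $d=3$.

Let $B\subset\R^2$ be a disc of diameter $1$ and let $z\in C_c^1(B)$. Put
$k(x):=1/|x|$ for $|x|<1$ and $k(x):=0$ otherwise. The formula
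\[
 z(x)=\frac1{2\pi}\int_B\frac{(x-y)\cdot\nabla z(y)}{|x-y|^2}\,dy
\]
gives $|z|\le k*|\nabla z|$ on $B$. For $p\ge2$ and $1/q=1/2+1/p$ we have
$\int_{\R^2}k^q\,dx=2\pi/(2-q)\le\pi p$. By Young's convolution inequality,
\[
 |z|_{L^p(B)}\le(\pi p)^{1/2+1/p}\,|\nabla z|_{L^2(B)^2}
 \le C\sqrt p\,|\nabla z|_{L^2(B)^2}.
\]
A finite partition of unity and density now give
$|z_\Gamma|_{L^p(\Gamma)}\le C_\Gamma\sqrt p\,|z_\Gamma|_{V_\Gamma}$ on $V_\Gamma$,
with $C_\Gamma$ independent of $p\ge2$. If $|z_\Gamma|_{V_\Gamma}\le R$, it
follows that
\[
 \int_\Gamma e^{c|z_\Gamma|}\,d\Gamma\le2\int_\Gamma\cosh(cz_\Gamma)\,d\Gamma
 \le2|\Gamma|+2\sum_{p=2,4,\dots}\frac{(c\,C_\Gamma R\sqrt p\,)^p}{p!}.
\]
The series converges because $p!\ge(p/e)^p$. \hfill$\Box$

\end{document}
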